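\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{times}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Def}[Thm]{Definition}

\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title{Monotone homotopies and sweepouts by peak reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chambers, Chambers, de Mesmay, Ophelders and Rotman proved that a contraction of the boundary of a Riemannian disc, or a sweepout of a Riemannian $2$-sphere, by curves of length less than $L$ can be replaced by a monotone one obeying the same bound. We give a simpler, self-contained proof. Lengths are measured by counting crossings with a graph, shortcuts come from Menger's theorem, and one exchange argument removes every local maximum of length. The two theorems of Chambers and Liokumovich from which the original proof starts are replaced by a short parity count.
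\end{abstract}
\maketitle

\section{Introduction}

This article concerns families of short closed curves which cover a surface without backtracking. Metrics and homotopies are smooth. A \emph{contraction} of a closed curve is a homotopy from it to a constant curve. A \emph{sweepout} of a $2$-sphere is a map $f:S^1\times S^1\to S^2$ of odd degree, viewed as the family of curves $f(t,\cdot)$. In both cases the curves may cross themselves and one another.

\begin{Def}
A contraction $(\gamma_t)_{t\in[0,1]}$ of the boundary of a disc is \emph{monotone} if the curves $\gamma_t$ with $t<1$ are simple, are pairwise disjoint, and bound a decreasing family of discs.
\end{Def}

We give a new proof of the two main theorems of Chambers, Chambers, de Mesmay, Ophelders and Rotman~\cite{CCMOR}.

\begin{Thm}\label{thm:disc}
If the boundary of a Riemannian disc $(D,g)$ has a contraction by curves of length less than $L$, then it has a monotone contraction by curves of length less than $L$.
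\end{Thm}

\begin{Thm}\label{thm:sphere}
If a Riemannian sphere $(S^2,g)$ has a sweepout by curves of length less than $L$, then some diffeomorphism from the round sphere onto $(S^2,g)$ takes every parallel to a curve of length less than $L$.
\end{Thm}

The idea is to record a homotopy as a chain of discs, each obtained from the previous one by growing or shrinking monotonically. A term whose perimeter is a local maximum can always be traded for terms of smaller perimeter (Proposition~\ref{prop:peak}). A minimal chain therefore has no such term, and both theorems follow quickly.

\subsection*{Background and related work}

Theorem~\ref{thm:disc} was conjectured by Chambers and Rotman~\cite{CR}, who introduced the idea of shortcutting a monotone homotopy along a shortest curve. The proof in~\cite{CCMOR} first makes the curves simple, using two theorems of Chambers and Liokumovich~\cite{CL1,CL2}, and cuts the homotopy into a ``zigzag'' of monotone pieces. It then establishes three kinds of shortcut, and uses them to rearrange zigzags of orders two and three within a nested induction. Our chains are their zigzags, and our choice of two minimizers with connected intersection is a relative of~\cite[Lemma~2.7]{CCMOR}. The rearrangements and the induction are replaced here by one move. We also need just one kind of shortcut. It is carried out by a homeomorphism, so it creates no jumps or self-contacts to be repaired.

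The crossing model is that of cross-metric surfaces~\cite{CE}. Chambers, de Mesmay and Ophelders~\cite[Section~3]{CMO} noted that the proof in~\cite{CCMOR} works in this model, and sketched why the discrete result implies the Riemannian one. Propositions~\ref{prop:discrete} and~\ref{prop:smooth} supply the approximations needed for this.

Several other ideas are borrowed. Submodularity underlies monotonicity in graph searching~\cite{BS}, and Menger's theorem is used to truncate path decompositions in~\cite{D1}. Nested sweepouts by possibly disconnected hypersurfaces are constructed in~\cite{CL3}. The strategy of removing peaks goes back to Whitehead~\cite{W} and Newman~\cite{N}. Finally, the parity argument on resolutions of a curve is due to Chambers and Liokumovich~\cite{CL1}. We phrase it as the invariance of a Kauffman bracket~\cite{K} modulo $2$, and in this form it makes the surgery on sweepouts in~\cite{CL2} unnecessary.

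\section{Preliminaries}

We identify the sphere with the round sphere $S$. We identify the disc with the closed northern hemisphere $D\subset S$, extending $g$ to $S$. The letter $M$ stands for $D$ or $S$, according to the theorem being proved. Segments, polygons and convexity refer to the round metric, lengths refer to $g$, and $C$ denotes constants which depend only on $g$. We write $U^c$ for the closure of $S\setminus U$, and call it the complement of $U$.

Besides elementary surface topology, we use two standard facts.

\smallskip\noindent\emph{Menger's theorem in an annulus.} If every essential simple closed curve transverse to a finite graph in an annulus crosses it at least $m$ times, then the graph contains $m$ edge-disjoint paths between the two boundary circles. This is the edge version of Menger's theorem combined with planar duality~\cite[Sections~3.3 and~4.6]{D2}, applied after collapsing each boundary circle to a vertex.

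\smallskip\noindent\emph{General position.} After an arbitrarily small smooth perturbation, a compact one-parameter family of closed curves on a surface consists of immersions with only transverse double points, except at finitely many times, at each of which one Reidemeister move occurs~\cite[Proposition~2.1 and Lemma~2.2]{CL1}.

\smallskip
We start with the combinatorial part of the proof. Fix a positive integer $k$ and a finite connected graph $G\subset S$ without loops. Through Proposition~\ref{prop:peak}, everything is piecewise linear. A \emph{disc} is either $\emptyset$, or $S$, or a closed disc whose boundary avoids the vertices of $G$ and is transverse to its edges. Pushing such a boundary slightly inward or outward amounts to a homeomorphism of $S$ preserving $G$. We do this freely to separate the boundaries of nested discs.

\begin{Def}
Assign to the edges of $G$ numbers in $(1,1+1/k)$ which are linearly independent over $\mathbb Q$. The \emph{weight} $|\alpha|$ of an arc or closed curve is the sum of these numbers over its crossings with $G$. The weight $|U|$ of a disc is that of its boundary. A disc $X\subset W$ is \emph{tight} in $W$ if $|X|\le|Y|$ for all discs $Y$ with $X\subset Y\subset W$.
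\end{Def}

A curve with $m<k$ crossings has weight in $[m,m+1)$, so the weight is the number of crossings with ties broken.

\begin{Def}
Two nested discs are \emph{linked} if the annulus between them can be identified with $S^1\times[0,1]$ so that
\begin{enumerate}
\item $G$ has no horizontal segments, and its vertices and the turning points of its edges lie at distinct heights;
\item at every other height, the horizontal circle crosses $G$ fewer than $k$ times.
\end{enumerate}
Here $\emptyset$ may be represented by any nonempty disc disjoint from $G$, and $S$ by the complement of one. A \emph{chain} is a finite sequence of discs in which consecutive terms are linked.
\end{Def}

Taking complements preserves weights and links. If $U\subset V\subset W$ and $V$ is linked to both $U$ and $W$, then stacking the two annuli links $U$ to $W$.

\begin{Lem}\label{lem:vertex}
Two nested discs of weight less than $k$ are linked if at most one vertex of $G$ lies between them.
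\end{Lem}

\begin{proof}
In the annulus between them, $G$ consists of arcs and at most one star, with all ends on the boundary. While some component meets only one boundary circle, push that circle across an innermost such component. This only lowers the number of crossings. Afterwards every component joins the two circles, and by planarity the legs of the star which end on the same circle are consecutive. What remains can thus be drawn without turning points, and each level then has as many crossings as one of the two circles.
\end{proof}

The next lemma is our shortcut. Two discs are in \emph{general position} if their boundaries are transverse and do not meet each other on $G$.

\begin{Lem}\label{lem:squeeze}
Let $V\subset W\ne S$ be linked.
\begin{enumerate}
\item Let $X$ be tight in $W$ and in general position with $V$. If $V\cap X$ is connected or empty, then it is a disc of weight at most $|V|$, and it is linked to $X$.
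\item If $V\neq\emptyset$, then every disc of least weight between $V$ and $W$ is linked to both.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) We may assume that $X\ne\emptyset$. If $V\cap X\neq\emptyset$, then $V\cap X$ and $V\cup X$ are discs, and tightness gives
\[
|V\cap X|=|V|+|X|-|V\cup X|\le|V|.
\]

Let $\partial X$ cross $G$ in $m$ points. By tightness and Menger's theorem, $G$ contains $m$ edge-disjoint paths across $W\setminus X$, one starting at each of these points. Orient them toward $\partial W$, and delete the rest of $G$ in this annulus. At each vertex, match incoming with outgoing edges without crossings, by repeatedly matching two neighbors. Pull the matched pairs apart, and discard any closed loops. We obtain a graph $G'\subset W$ consisting of $G\cap X$ and $m$ disjoint arcs from $\partial X$ to $\partial W$.

In the drawing of $W\setminus V$ given by the link, we pull a pair apart by replacing two short segments issuing from the vertex with the chord between their ends. A horizontal circle which meets the chord meets one of the two segments. Hence the circles still cross $G'$ fewer than $k$ times.

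Let $X^-$ be $X$ with a thin collar removed. The annuli $W\setminus X^-$ and $X\setminus X^-$ meet $G'$ and $G$, respectively, in $m$ disjoint arcs running across them from the same points of $\partial X^-$. So there is a homeomorphism $\varphi:W\to X$ which is the identity on $X^-$ and takes $G'$ onto $G\cap X$. It transports the drawing, and thereby links $\varphi(V)$ to $X$. The disc $\varphi(V)$ contains $V\cap X^-$ and differs from it only within the collar, where $G$ has no vertices. By Lemma~\ref{lem:vertex} and stacking, $V\cap X^-$ is linked to $X$, and hence so is $V\cap X$.

(2) If $X$ is such a disc, apply (1) to $V,X,W$ and then to $W^c,X^c,V^c$.
\end{proof}

We now come to the main step.

\begin{Prop}\label{prop:peak}
Let $U,W,V$ be a chain with $|U|<|W|$ and $|V|\le|W|$. Then there is a chain from $U$ to $V$ whose intermediate terms have weight less than $|W|$ and lie in any given neighborhood of $U\cup W\cup V$.
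\end{Prop}

\begin{proof}
If $W$ lies between $U$ and $V$, simply delete it. Otherwise, after taking complements if necessary and pushing $\partial W$ outward, $U$ and $V$ lie in the interior of $W$. All the discs chosen below lie in this interior and contain $U\cap V$. This gives the assertion about neighborhoods, whether or not we took complements.

Let $Y$ be a disc of least weight between $V$ and $W$, with $Y=V$ if possible. Among the discs of least weight between $U$ and $W$ which are in general position with $Y$, let $X$ be one whose boundary crosses $\partial Y$ least often, with $X=\emptyset$ if $U=\emptyset$. Both $X$ and $Y$ are tight in $W$. By Lemma~\ref{lem:squeeze}(2), $X$ is linked to $U$ and $W$, and $Y$ is linked to $V$ and $W$.

We claim that $X\cap Y$ is connected or empty. Suppose not. An arc $\beta$ of $\partial Y$ outside $X$, with both ends on $\partial X$, cuts a disc off the annulus $W\setminus X$. The rest of the boundary of this disc is an arc of $\partial X$, which we call the \emph{base} of $\beta$. Since $X$ is tight, the base weighs no more than $\beta$. The same holds with $X$ and $Y$ exchanged. Call an outside arc of either boundary a \emph{bridge} if its ends lie in different components of $X\cap Y$. Every arc of $\partial X$ or $\partial Y$ which joins different components contains a bridge. In particular $\partial Y$ contains one, since it meets every component.

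Let $\beta$ be a lightest bridge of $\partial Y$. Its base $\alpha$ contains a bridge $\alpha'$ of $\partial X$, whose base in turn contains a bridge $\beta'$ of $\partial Y$. Therefore
\[
|\beta|\le|\beta'|\le|\alpha'|\le|\alpha|.
\]
Add to $X$ the disc between $\alpha$ and $\beta$, and push the boundary slightly outward. The weight does not increase, and at least two crossings with $\partial Y$ disappear. This contradicts the choice of $X$ and proves the claim.

By two applications of Lemma~\ref{lem:squeeze}(1), $X\cap Y$ is linked to both $X$ and $Y$, and $|X\cap Y|\le|X|\le|U|<|W|$. The required chain is
\[
U,\quad X,\quad X\cap Y,\quad Y,\quad V,
\]
where either $|Y|<|V|\le|W|$, or $Y=V$ and we omit the repetition.
\end{proof}

The next three propositions translate between Riemannian homotopies and chains. The first removes self-intersections.

\begin{Prop}\label{prop:parity}
Under the hypothesis of either theorem, there is an isotopy of smooth discs in $M$ with perimeters less than $L$. If $M=D$, it runs from $D$ to an arbitrarily small round disc. If $M=S$, it runs from some disc to its complement.
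\end{Prop}

\begin{proof}
Consider smooth discs in $M$ up to isotopy through discs of perimeter less than $L$. Let $\gamma$ be an immersed closed curve of length less than $L$ in the interior of $M$, with only transverse double points. Color its complementary regions as a checkerboard, with $\partial D$ white if $M=D$. Each double point can be resolved in two ways, at an arbitrarily small cost in length. A resolution of all of them inherits the coloring, and if it is connected, it bounds a black disc. Let $\langle\gamma\rangle$ be the formal sum modulo $2$ of the classes of these discs, over all connected resolutions.

We claim that $\langle\gamma\rangle$ is constant along a generic family of curves of length less than $L$, when the coloring is carried along. Between Reidemeister moves, each resolution moves by an isotopy. For the moves themselves we argue locally.
\begin{enumerate}
\item One resolution of a kink splits off a circle and is not counted. The other is isotopic to the picture without the kink.
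\item Of the four resolutions of a bigon, one splits off a circle, and two are isotopic to each other and cancel. The fourth is isotopic to the picture without the bigon.
\item In a triangle move, resolve one of the three crossings. For one choice, the pictures before and after the move are isotopic. For the other, they differ by two bigon moves.
\end{enumerate}
These isotopies take place in a tiny ball from which at most six nearly radial arcs emanate. They cost arbitrarily little length if we first contract the ball radially, perform the isotopy at the smaller scale, and then undo the contraction. This proves the claim.

If $M=D$, push the contraction slightly into the interior, and make it end at a small round circle. At both ends $\langle\gamma\rangle$ has a single term, so the two discs are in the same class.

If $M=S$, carry a coloring once around the sweepout. Since the degree is odd, a generic point changes color an odd number of times, so the colors come back exchanged. Complementation is therefore an involution of the set of classes which occur in $\langle\gamma\rangle$. This set has odd size: by the claim with $L=\infty$, the number of connected resolutions of $\gamma$ has the same parity as for a simple curve. Hence some class is its own complement.
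\end{proof}

Fix $L_0<L$ such that all perimeters in this isotopy are less than $L_0$.

\begin{Def}
A \emph{$(\delta,\epsilon)$-net} is a graph $K$ which divides $S$ into convex polygons, such that each edge has length at most $\delta$ and each face has at most $\epsilon/\delta$ edges. If $M=D$, we require that $\partial D\subset K$. A \emph{dual graph} $G$ is obtained by marking a point inside each edge, placing a vertex inside each face, and joining that vertex by segments to the marked points around it.
\end{Def}

\begin{Prop}\label{prop:discrete}
For every $\epsilon>0$ there are a $(\delta,\epsilon)$-net, a dual graph $G$, and an integer $k$ with $k\delta<L_0+\epsilon$, for which the following holds. If $M=D$, there is a chain of discs in $D$ from $D$ to $\emptyset$. If $M=S$, there is a chain from some disc to its complement.
\end{Prop}

\begin{proof}
Fix $d>0$ much smaller than $\epsilon$. Inscribe $N$-gons in the boundaries of the discs of the isotopy, continuously in time, with the first and last polygons equal if $M=S$. For large $N$ they are simple, have length less than $L_0$, and have sides shorter than $d$. These conditions are open in $M^N$, so we may arrange that the polygon moves in finitely many steps, each of which slides one vertex along a segment. If $M=D$, we may assume that the last polygon is convex and shorter than $d$, and we add a step which shrinks it toward a point. In each step, the moving sides have total length less than $2d$. Let $\Gamma$ be the finite set of great circles which contain a side that stays fixed during some step. Add the equator to $\Gamma$.

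Take a geodesic triangulation of $S$ whose triangles have diameter at most $\eta$ and area at least $\eta^2/C$, and overlay it with $\Gamma$. Choose $\delta$ so small that all the resulting edges can be subdivided into edges of length between $\delta/(1+d)$ and $\delta$. For small $\eta$ this gives a $(\delta,\epsilon)$-net $K$. Choose a dual graph $G$ generically. A generic point lies on only finitely many of our polygons, so we can ensure that none of them contains two vertices of $G$.

A fixed side of length $\ell$ lies in $K$, so it crosses $G$ at most $(1+d)\ell/\delta+2$ times, as does every sufficiently close segment. An arbitrary segment of length $\ell$ meets at most $C(\ell/\eta+1)$ triangles. The part of $K$ in a triangle has length at most $C\eta$, unless the triangle meets two circles of $\Gamma$. The number of these exceptional triangles stays bounded as $\eta\to0$, so the length of $K$ in them tends to $0$. Hence the segment, if transverse to $G$, crosses it at most $(C\ell+o(1))/\delta$ times. Altogether, a transverse $N$-gon close to one of ours has at most
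\[
\bigl((1+d)L_0+Cd+o(1)\bigr)/\delta
\]
crossings. For small $\eta$, this is less than an integer $k$ with $k\delta<L_0+\epsilon$.

For each disc $U_t$ of the polygonal isotopy, choose a slightly smaller $N$-gonal disc $V_t$ in its interior, transverse to $G$. Every transverse $N$-gonal disc sufficiently close to $U_t$ contains $V_t$, with at most one vertex of $G$ in between. It is therefore linked to $V_t$ by Lemma~\ref{lem:vertex}. Compactness of the time interval now gives the chain. If $M=D$, we stop when the disc misses $G$, since it is then linked to $\emptyset$.
\end{proof}

\begin{Prop}\label{prop:smooth}
Let $G$ be dual to a $(\delta,\epsilon)$-net $K$, with $\epsilon$ small. If $\emptyset$ is linked to $M$, then some diffeomorphism of $M$ takes every parallel to a curve of length at most $k\delta+C\epsilon$.
\end{Prop}

\begin{proof}
We thicken $G\cap M$ in two ways. First, the link gives a drawing of it on a second copy $M_0$ of $M$, away from the poles, with the parallels as horizontal circles. Round off the edges so that they are smooth, with nondegenerate turning points. Replace the vertices by small discs, round in the coordinates of the drawing, and the edges by thin bands, each filled with \emph{strands} running along the edge. If these are small enough, a parallel meets at most one disc. Moreover, whichever strand we select in each band, the parallel meets the selected strands at most $k+\epsilon/\delta$ times in total. The second term accounts for the bands attached to that disc.

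For the second thickening, choose small balls around the vertices of $K$. Flatten a thin strip around each edge of $K$ onto that edge along its normal segments, tapering off to the identity inside the balls. Then collapse the balls radially. In the normal or radial coordinate, both operations have the form $y\mapsto h(y)$, where $h$ is smooth, vanishes near $0$, satisfies $0\le h'\le2$, and is the identity farther out. Their composition $\rho:M\to M$ is smooth and $C$-Lipschitz. Replacing each $h$ by $(1-s)h+s\,\mathrm{id}$ gives diffeomorphisms $\rho_s$ which converge to $\rho$ in $C^1$ as $s\to0$.

Inside each face of $K$ in $M$, choose a smooth convex disc which almost fills it. The rest of $M$ splits into a band for each edge and a piece around each vertex of $K$. The strands of the band are the normal segments through the part of the edge outside the balls. The map $\rho$ sends these strands, in order, to points of the edge, and it sends each remaining piece to a vertex.

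Both pictures thicken the same embedded graph, so there is a diffeomorphism $\chi:M_0\to M$ which matches their discs, bands and strands. On each disc we may take $\chi$ to be the cone over its boundary values, smoothed at the center and along the rim. The smoothing can be confined to arbitrarily thin neighborhoods with a fixed Lipschitz constant, so it costs arbitrarily little length. Along a chord of a round disc, the polar angle is monotone and the radius has two monotone pieces. The image of a chord therefore has length at most $C$ times the perimeter of the face, which is at most $\epsilon$.

Now consider the image of a parallel under $\rho\circ\chi$. The bands contribute at most $\delta(k+\epsilon/\delta)$ to its length, the one disc contributes at most $C\epsilon$, and the rest contributes nothing. For small $s$, the diffeomorphism $\rho_s\circ\chi$ has the required property.
\end{proof}

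\section{Proof of Theorems \ref*{thm:disc} and \ref*{thm:sphere}}

Take $G$ and $k$ from Proposition~\ref{prop:discrete}, with $\epsilon$ much smaller than $L-L_0$. It suffices to show that $\emptyset$ is linked to $M$. Indeed, Proposition~\ref{prop:smooth} then gives a diffeomorphism which takes the parallels to curves of length less than $L$, and for $M=D$ these curves form a monotone contraction.

Only finitely many weights are less than $k$. We compare chains lexicographically: first by the number of terms of the largest such weight, then of the next largest, and so on. Every nonempty family of chains has a minimal member. A chain becomes smaller when a term is deleted, or is replaced by any number of lighter terms.

\begin{proof}[Proof of Theorem~\ref*{thm:disc}]
Let $U_0$ be $D$ pushed slightly outward. Take a minimal chain $U_0,U_1,\dots,U_n=\emptyset$ among those whose later terms lie in the interior of $U_0$. We must show that $n=1$.

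Suppose that $n\ge2$. Then $\emptyset\ne U_1\subset U_2$, since otherwise terms could be deleted. Let $X$ have least weight between $U_1$ and $U_2$, with $X=U_2$ if possible. It is linked to $U_2$ by Lemma~\ref{lem:squeeze}(2). It is also linked to $U_0$, by Lemma~\ref{lem:squeeze}(1) applied to $U_0^c\subset X^c\subset U_1^c$. If $X=U_2$ we could delete $U_1$, and if $|X|<|U_1|$ we could replace $U_1$ by $X$. Hence $|U_1|=|X|<|U_2|$.

Since $|U_n|=0$, there is an index $2\le i<n$ with $|U_{i-1}|<|U_i|\ge|U_{i+1}|$. Proposition~\ref{prop:peak} then produces a smaller chain in the same family, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref*{thm:sphere}]
Consider all discs which are joined by chains to the disc of Proposition~\ref{prop:discrete}. This family is closed under complements. Let $U$ be a member of least weight, and take a minimal chain from $U$ to $U^c$. All its terms have weight $|U|$, since otherwise Proposition~\ref{prop:peak} would apply to the first of the heaviest terms.

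The discs $U$ and $U^c$ contain different vertices of $G$, so a vertex lies between some two consecutive terms $V\subset W$. Since $|V|=|W|$ and the edge weights are linearly independent, $\partial V$ and $\partial W$ cross each edge equally often. Thus no edge has exactly one endpoint in $W\setminus V$. As $G$ is connected, all its vertices lie in $W\setminus V$. Lemma~\ref{lem:vertex} links $\emptyset$ to $V$ and $W$ to $S$, and stacking the three annuli links $\emptyset$ to $S$.
\end{proof}

\end{document}
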